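\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\FC}{\mathscr C}
\newcommand{\X}{\mathbf X}
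\newcommand{\XX}{\mathbb X}
\newcommand{\bS}{\mathbb S}

\begin{document}
\title{A short proof of diffusive and rough homogenisation\\ in fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gehringer and Li that a random ODE driven by functions of a fast fractional Ornstein--Uhlenbeck process converges to an equation driven by Wiener and Hermite processes. The noise is split into pieces whose conditional mean vanishes after a finite time. Burkholder's inequality for these pieces gives tightness in the rough path topology, and L\'evy's characterisation identifies the Wiener part of the limit. No central limit theorem or diagram formula is used. The argument also removes the chaos decay hypothesis and covers every non-critical Hermite rank.
\end{abstract}

{\scriptsize {\it keywords:} homogenisation, fractional noise, mixingales, Hermite processes, rough differential equations}

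\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The stationary fractional Ornstein--Uhlenbeck (fOU) process $y$, with Hurst parameter $H\ne\frac12$ and marginal law $\mu=N(0,1)$, forgets its past slowly: its correlation at lag $s$ is of order $s^{2H-2}$. Applying a function $G$ of Hermite rank $m$ improves this to $s^{2H^*(m)-2}$, where
\[
H^*(m)=m(H-1)+1 .
\]
Thus $G(y)$ has integrable correlations if $H^*(m)<\frac12$, and it is long range dependent if $H^*(m)>\frac12$. One environment can therefore exert both kinds of forcing on a particle.

Gehringer and Li \cite{GL} studied the slow/fast system
\begin{equation}\label{ode}
\dot x^\epsilon_t=\sum_{k=1}^N\alpha_k(\epsilon)\,f_k(x^\epsilon_t)\,G_k(y_{t/\epsilon}),
\qquad x_0^\epsilon=x_0,
\qquad \alpha_k(\epsilon)=\epsilon^{(H^*(m_k)\vee\frac12)-1}.
\end{equation}
Here $G_k$ has Hermite rank $m_k$, and the first $n$ terms are those with $H^*(m_k)<\frac12$. They found the effective equation
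\begin{equation}\label{limit}
dx_t=\sum_{k\le n}f_k(x_t)\circ dX^k_t+\sum_{k>n}f_k(x_t)\,dX^k_t ,
\end{equation}
started at $x_0$. The first sum consists of Stratonovich integrals against a Wiener process $X^W=(X^1,\dots,X^n)$. The second consists of Young integrals against a vector $X^Z=(X^{n+1},\dots,X^N)$ of Hermite processes, independent of $X^W$. The law of $X=(X^W,X^Z)$ is specified in \S\ref{sec:assumptions}. We prove their theorem in the following form, in which the $G_k$ are subject only to the moment conditions of \cite{GL} and to $H^*(m_k)\neq\frac12$.

\begin{maintheorem}\label{thmA}
Let $H\in(0,1)\setminus\{\frac12\}$ and $f_k\in\cC_b^3(\R^d;\R^d)$, and let $G_k\in L^{p_k}(\mu)$ satisfy Assumption~\ref{ass}. For every $T>0$ and every $\gamma\in(\frac13,\frac12-\frac1{\min_{k\le n}p_k})$, the solution of \eqref{ode} converges in law in $\cC^\gamma([0,T];\R^d)$, as $\epsilon\to0$, to the unique solution of \eqref{limit}.
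\end{maintheorem}

As in \cite{KM,BC,GL}, the continuity theorem for rough differential equations reduces this to a statement about the drivers
\[
X^{k,\epsilon}_t=\alpha_k(\epsilon)\int_0^tG_k(y_{s/\epsilon})\,ds,
\qquad
\XX^{i,j,\epsilon}_{s,t}=\int_s^t(X^{i,\epsilon}_r-X^{i,\epsilon}_s)\,dX^{j,\epsilon}_r .
\]

\begin{maintheorem}[Convergence of the lifted drivers]\label{thmB}
Under Assumption~\ref{ass}, and for $H$, $T$, $\gamma$ as above, $\X^\epsilon=(X^\epsilon,\XX^\epsilon)$ converges in law in the rough path space $\FC^\gamma([0,T];\R^N)$ to $\X=(X,\XX)$, where
\begin{equation}\label{lift}
\XX^{i,j}_{s,t}=\int_s^t(X^i_r-X^i_s)\,dX^j_r+(t-s)A^{i,j}.
\end{equation}
For $i,j\le n$ the integral is an It\^o integral and $A^{i,j}=\int_0^\infty\E[G_i(y_0)G_j(y_s)]\,ds$. For all other pairs it is a Young integral and $A^{i,j}=0$.
\end{maintheorem}

The proof in \cite{GL} has three substantial parts. The joint limit of the paths $X^\epsilon$, including the independence of the two blocks, is imported from \cite{GLfOU}. Moments of $\XX^\epsilon$ are estimated by the diagram formula and a count of graphs, which requires exponential decay of the normalised Hermite coefficients. The limit of $\XX^\epsilon$ is found by a martingale--coboundary decomposition and the Kurtz--Protter theorem, which requires $H^*(m_k)<0$ for $k\le n$. The third part is formulated abstractly in \cite{GLsurvey}, with the central limit theorem and the moment bounds as hypotheses. The extension to Volterra processes in \cite{GLS} keeps both restrictions. More recently, Elad Altman, Klose and Perkowski \cite{EKP} proved a rough Breuer--Major theorem for general stationary Gaussian sequences, using Malliavin calculus and a combinatorial computation of all moments. It concerns the diffusive regime and the variation topology, and it replaces chaos decay by Sobolev regularity of the $G_k$.

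Our proof rests on the estimate
\[
\big\|\E[G(y_\ell)\,|\,\F_0]\big\|_{L^p}\lesssim\ell^{H^*(m)-1},
\]
where $\F_0$ is the past at time $0$. It allows us to write $G(y)$ as a sum, over $\ell=1,2,4,\dots$, of processes of size $\ell^{H^*(m)-1}$ whose conditional mean vanishes after time $\ell$. Integrals of such a process over alternate blocks of length $\ell$ are martingale differences. The same is true for iterated integrals once a strip along the diagonal is removed, and the strip is an ergodic average. This gives the moment bounds in both regimes, together with the conditional means of $X^\epsilon_{s,t}$ and $\XX^\epsilon_{s,t}$ in the Wiener block. These conditional means already determine the Wiener limit, its lift, and its independence from the Hermite block. The Hermite limit itself follows by dominated convergence.

Besides basic facts on Wiener integrals and It\^o calculus, we use Nelson's and Burkholder's inequalities, the mean ergodic theorem, L\'evy's characterisation, and the three textbook results on rough paths recalled in \S\ref{sec:rough}. No result of \cite{GL,GLfOU} is assumed.

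Several ingredients have precedents. The treatment of mixed iterated integrals as Young integrals is that of \cite{GL}. So is, for $p=2$, the conditional estimate, which builds on a decomposition of Hairer \cite{Hairer}. Telescoping conditional expectations is McLeish's mixingale technique \cite{McLeish}, and bounds like Proposition~\ref{prop:mix}(1) are known for sums \cite{PUW}. Removing a diagonal strip is customary for quadratic forms, see \cite{LiuWu}. Recognising a Brownian limit from two conditional moments is classical \cite[\S19]{Billingsley}. Our identification of its lift is the uniqueness argument of stochastic sewing \cite{Le}; a related blocking argument appears in \cite{FV}. The convergence of kernels in \S\ref{sec:young} goes back to \cite{DM,Taqqu}.

\subsection*{Notation}
\begin{itemize}
\item $W$ is the coordinate process on the two-sided Wiener space $\Omega=\{\omega\in\cC(\R):\omega(0)=0\}$, and $W^\epsilon_t=\sqrt\epsilon\,W_{t/\epsilon}$.
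\item $\F_t$ is the completed $\sigma$-algebra generated by the increments of $W$ on $(-\infty,t]$, and $\E_t=\E[\,\cdot\,|\F_t]$.
\item $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. This flow preserves the Wiener measure and is ergodic. A process is called \emph{stationary} if $\xi_t=\xi_0\circ\theta_t$ almost surely for each $t$. We always take jointly measurable versions.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ or $L^p(\mu)$, and $x_{s,t}=x_t-x_s$.
\item $r_+^a$ equals $r^a$ for $r>0$ and $0$ otherwise.
\item Constants implied by $\lesssim$ do not depend on $\epsilon$, on time variables, or on summation indices.
\end{itemize}

\section{Preliminaries}

Both theorems concern laws only. We may therefore realise the fractional Brownian motion on $\Omega$ through the Mandelbrot--Van Ness formula \cite{MVN},
\[
B_t=c_H\int_\R\Big((t-u)_+^{H-\frac12}-(-u)_+^{H-\frac12}\Big)\,dW_u ,
\]
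with $c_H>0$ chosen so that $\E B_1^2=1$. We write $I_m:L^2(\R^m)\to L^2(\Omega)$ for the multiple Wiener--It\^o integral and $H_m$ for the monic Hermite polynomial of degree $m$. The map $I_m$ is linear and bounded, and $H_m(I_1(e))=I_m(e^{\otimes m})$ for unit vectors $e\in L^2(\R)$; see \cite[\S1.1]{Nualart}.

\subsection{Hermite processes}
For $H>\frac12$ a change of variables gives, with $c=c(H)<\infty$,
\begin{equation}\label{beta}
\int_\R(s-u)_+^{H-\frac32}(r-u)_+^{H-\frac32}\,du=c\,|s-r|^{2H-2}.
\end{equation}
Suppose that $H^*(m)>\frac12$, which forces $H>\frac12$. Then the kernel
\[
\phi^m_t(u_1,\dots,u_m)=\int_0^t\prod_{j=1}^m(s-u_j)_+^{H-\frac32}\,ds
\]
has squared $L^2$ norm $c^m\int_0^t\int_0^t|s-r|^{2H^*(m)-2}\,dr\,ds<\infty$. The process $Z^m_t=I_m(\phi^m_t)$ is the (unnormalised) \emph{Hermite process} of rank $m$ and self-similarity exponent $H^*(m)$. It is adapted to $(\F_t)$. We write $Z^m_t(\bar W)$ for the same functional of another two-sided Wiener process $\bar W$.

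\subsection{The fractional Ornstein--Uhlenbeck process}
The stationary fOU process is
\[
y_t=\sigma\int_{-\infty}^te^{-(t-s)}\,dB_s=\sigma\int_0^\infty e^{-v}(B_t-B_{t-v})\,dv,
\]
with $\sigma>0$ chosen so that $\E y_t^2=1$. Set $\rho(s)=\E[y_0y_s]$ and $\kappa=\sigma c_H(H-\frac12)$.

\begin{lemma}\label{lem:kernel}
We have $y_t=\int_\R g(t-u)\,dW_u$, where $g$ vanishes on $(-\infty,0]$ and
\[
|g(r)|\lesssim r^{H-\frac12}\wedge r^{H-\frac32}\quad(r>0),
\qquad \lim_{r\to\infty}r^{\frac32-H}g(r)=\kappa .
\]
Moreover $|\rho(s)|\lesssim|s|^{2H-2}$ if $H>\frac12$, and $\rho\in L^1(\R)$ if $H<\frac12$.
\end{lemma}

\begin{proof}
Inserting the formula for $B$ gives
\[
g(r)=\sigma c_H\int_0^\infty e^{-v}\Big(r_+^{H-\frac12}-(r-v)_+^{H-\frac12}\Big)\,dv .
\]
For $r\le1$ this is $O(r^{H-1/2})$. For $r\ge1$ the range $v>r/2$ contributes $O(e^{-r/2}r^{H+1/2})$. On $v\le r/2$, the mean value theorem shows that the bracket times $r^{3/2-H}$ is $O(v)$ and tends to $(H-\frac12)v$ as $r\to\infty$. Dominated convergence gives the claims on $g$. Since $\rho(s)=\int g(r)g(r+s)\,dr$, those on $\rho$ follow from \eqref{beta} if $H>\frac12$, and from $g\in L^1$ if $H<\frac12$.
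\end{proof}

\subsection{Hermite rank}
The \emph{Hermite rank} of $G=\sum_qc_qH_q\in L^2(\mu)$ is the least $q$ with $c_q\ne0$. If $G$ has rank at least $m$ and $\tilde G=\sum_q\tilde c_qH_q\in L^2(\mu)$, then
\begin{equation}\label{cov}
\E[G(y_0)\tilde G(y_s)]=\sum_{q\ge m}q!\,c_q\tilde c_q\,\rho(s)^q,
\qquad
\big|\E[G(y_0)\tilde G(y_s)]\big|\le\|G\|_2\|\tilde G\|_2\,|\rho(s)|^m .
\end{equation}

\subsection{Assumptions and conventions}\label{sec:assumptions}

\begin{assumption}\label{ass}
Each $G_k=\sum_qc_{k,q}H_q$ lies in $L^{p_k}(\mu)$, $2<p_k<\infty$, and has Hermite rank $m_k\ge1$. The number $h_k=H^*(m_k)$ is less than $\frac12$ for $k\le n$ and greater than $\frac12$ for $k>n$. The exponents
\[
\gamma_W=\min_{k\le n}\Big(\frac12-\frac1{p_k}\Big),\qquad
\gamma_Z=\min_{k>n}\Big(h_k-\frac1{p_k}\Big)
\]
satisfy $\gamma_W>\frac13$ and $\gamma_W+\gamma_Z>1$. We put $\gamma_W=\frac12$ if $n=0$, and $\gamma_Z=1$ if $n=N$.
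\end{assumption}

By \eqref{cov} and Lemma~\ref{lem:kernel}, the integrals defining $A=(A^{i,j})_{i,j\le n}$ converge absolutely, and $A$ is symmetric. The limiting driver $X$ is defined as follows. The block $X^W$ is a possibly degenerate Wiener process with $\E[X^i_tX^j_t]=2tA^{i,j}$, and
\begin{equation}\label{XZ}
X^k_t=c_{k,m_k}\,\kappa^{m_k}\,Z^{m_k}_t(\bar W),\qquad k>n,
\end{equation}
for a single two-sided Wiener process $\bar W$ independent of $X^W$.

It suffices to prove the theorems for $\gamma$ close to $\gamma_W$. We therefore fix $T>0$ and
\[
\gamma\in(\tfrac13,\gamma_W),\qquad\tau\in(\tfrac12,\gamma_Z)\qquad\text{with}\quad\gamma+\tau>1 .
\]

\begin{remark}\
\begin{enumerate}
\item The inequalities on $\gamma_W,\gamma_Z$ are conditions (2) and (3) of the assumption in \cite[\S2.5]{GL}. Its condition (1), fast chaos decay, is dropped. Its condition (4), $h_k\notin[0,\frac12]$, is weakened to $h_k\ne\frac12$. For instance, $G_1(x)=|x|-\sqrt{2/\pi}$ and $G_2(x)=\operatorname{sign}x$ are now allowed for $H\in(\frac12,\frac34)$.
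\item The factor $\kappa^{m_k}$ in \eqref{XZ} comes from the normalisation of $B$ and $y$. It is not displayed in \cite{GL}, but it is forced by the limiting variance of $X^{k,\epsilon}_t$.
\end{enumerate}
\end{remark}

\section{The lifted limit theorem}

For processes $\xi,\eta$ and $L\geq0$ put
\[
S_L(\xi)=\int_0^L\xi_t\,dt,\qquad \bS_L(\xi,\eta)=\int_0^LS_t(\xi)\,\eta_t\,dt .
\]
Integration by parts reads
\begin{equation}\label{ibp}
\bS_L(\xi,\eta)+\bS_L(\eta,\xi)=S_L(\xi)\,S_L(\eta).
\end{equation}
With $\xi^k_t=G_k(y_t)$ and $L=(t-s)/\epsilon$ we have
\begin{equation}\label{scaling}
X^{k,\epsilon}_{s,t}=\epsilon^{h_k\vee\frac12}\,S_L(\xi^k)\circ\theta_{s/\epsilon},
\qquad
\XX^{i,j,\epsilon}_{s,t}=\epsilon\,\bS_L(\xi^i,\xi^j)\circ\theta_{s/\epsilon}\quad(i,j\le n).
\end{equation}
We estimate $S_L$ and $\bS_L$ for the following class of mixingales.

\begin{definition}
Let $2\le p<\infty$ and $h<1$. A stationary process $\xi$ belongs to $\cM(p,h)$ if $\xi_0\in L^p(\Omega)$ is $\F_0$-measurable and $\|\E_0\xi_\ell\|_p\lesssim\ell^{h-1}$ for $\ell\ge1$.
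\end{definition}

\begin{lemma}\label{lem:decay}
If $G\in L^p(\mu)$, $2\le p<\infty$, has Hermite rank $m\ge1$, then $G(y)\in\cM(p,H^*(m))$.
\end{lemma}

The proof takes a few lines and is given in \S\ref{sec:decay}.

\subsection{Moment bounds and relative compactness}

We say that an adapted integrable process $\zeta$, stationary or not, has \emph{memory} $\ell>0$ if $\E_{t-\ell}\zeta_t=0$ for all $t$. We use Burkholder's inequality \cite{Burkholder}, combined with Minkowski's, in the form
\begin{equation}\label{burk}
\Big\|\sum_jD_j\Big\|_p\le C_p\Big(\sum_j\|D_j\|_p^2\Big)^{1/2}
\end{equation}
for martingale differences $D_j$ and $2\le p<\infty$. Here and below $C_p$ depends only on $p$.

\begin{lemma}\label{lem:memory}\
\begin{enumerate}[label=(\arabic*)]
\item If $p\ge2$ and $\zeta$ has memory $\ell$, then $\|S_L(\zeta)\|_p\le C_p\,(L\wedge\sqrt{\ell L})\,\sup_{0\le t\le L}\|\zeta_t\|_p$.
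\item Let $p\ge4$, and let $\xi,\eta$ be stationary processes in $L^p$ with memories $\ell',\ell$. Then
\[
\|\bS_L(\xi,\eta)\|_{p/2}\le C_p\,L\sqrt{\ell\ell'}\,\|\xi_0\|_p\|\eta_0\|_p ,
\]
and $L^{-1}\E_0\bS_L(\xi,\eta)$ converges in $L^2$ to a constant as $L\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $L\le\ell$ this is Minkowski's inequality. For $L>\ell$, let $D_j$ be the integral of $\zeta$ over $[j\ell,(j+1)\ell]\cap[0,L]$. At most $2L/\ell$ of these are non-zero, and $\|D_j\|_p\le\ell\sup_{0\le t\le L}\|\zeta_t\|_p$. Moreover $D_j$ is $\F_{(j+1)\ell}$-measurable and $\E_{(j-1)\ell}D_j=0$. Hence $(D_{2j})$ and $(D_{2j+1})$ are both martingale difference sequences, and \eqref{burk} applies to each.

(2) Write $\bS_L(\xi,\eta)=S_L(\zeta)+R_L$, where
\[
\zeta_t=S_{(t-\ell)\vee0}(\xi)\,\eta_t,\qquad R_L=\int_0^L\eta_t\int_{(t-\ell)\vee0}^t\xi_r\,dr\,dt .
\]
The first factor of $\zeta_t$ is $\F_{t-\ell}$-measurable, so $\zeta$ again has memory $\ell$. Put $K=\|\xi_0\|_p\|\eta_0\|_p$. By (1) and H\"older's inequality, $\|\zeta_t\|_{p/2}\le C_pK\sqrt{\ell'L}$ for $t\le L$. A second application of (1), now in $L^{p/2}$, and Minkowski's inequality give
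\[
\|S_L(\zeta)\|_{p/2}\le C_pKL\sqrt{\ell\ell'},\qquad\|R_L\|_{p/2}\le KL\ell .
\]
This proves the bound when $\ell\le\ell'$. When $\ell>\ell'$ it proves the bound for $\bS_L(\eta,\xi)$, and we conclude by \eqref{ibp} and (1).

Whatever the order of $\ell$ and $\ell'$, we have $\E_0S_L(\zeta)=0$, because $\zeta$ has memory $\ell$ and vanishes on $[0,\ell]$. The process $\chi_t=\eta_t\int_{t-\ell}^t\xi_r\,dr$ is stationary and square integrable, and $\|R_L-S_L(\chi)\|_2\le K\ell^2$. By the mean ergodic theorem $L^{-1}R_L\to\E\chi_0$ in $L^2$. So $L^{-1}\E_0\bS_L(\xi,\eta)=L^{-1}\E_0R_L$ has the same limit.
\end{proof}

\begin{proposition}\label{prop:mix}
Let $\xi,\eta\in\cM(p,h)$.
\begin{enumerate}[label=(\arabic*)]
\item If $h\ne\frac12$, then $\|S_L(\xi)\|_p\lesssim L^{h\vee\frac12}$ for all $L>0$.
\item If $h<\frac12$ and $p\ge4$, then $\|\bS_L(\xi,\eta)\|_{p/2}\lesssim L$ for all $L>0$. Moreover, in $L^2$ as $L\to\infty$,
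\[
L^{-1/2}\,\E_0S_L(\xi)\to0,\qquad
L^{-1}\,\E_0\bS_L(\xi,\eta)\to\lim_{L\to\infty}L^{-1}\,\E\,\bS_L(\xi,\eta).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Define the stationary processes
\[
\xi^{(0)}_t=\xi_t-\E_{t-1}\xi_t,\qquad
\xi^{(a)}_t=\E_{t-2^{a-1}}\xi_t-\E_{t-2^a}\xi_t\quad(a=1,2,\dots),
\]
and likewise $\eta^{(b)}$. Then $\xi^{(a)}$ has memory $2^a$ and $\|\xi^{(a)}_t\|_p\lesssim2^{a(h-1)}$. Since $h<1$, the telescoping series $\sum_a\xi^{(a)}_t$ converges to $\xi_t$ in $L^p$, uniformly in $t$. We may therefore expand $S_L$ and $\bS_L$ term by term.

By Lemma~\ref{lem:memory}(1),
\[
\|S_L(\xi)\|_p\lesssim\sum_{a\ge0}2^{a(h-1)}\big(L\wedge\sqrt{2^aL}\big).
\]
If $h<\frac12$, this is at most $\sqrt L\sum_a2^{a(h-1/2)}\lesssim\sqrt L$. If $h>\frac12$, the terms with $2^a\le L$ and those with $2^a>L$ form two geometric series, each $O(L^h)$. This proves (1).

In case (2), Lemma~\ref{lem:memory}(2) gives
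\[
L^{-1}\|\bS_L(\xi^{(a)},\eta^{(b)})\|_{p/2}\lesssim2^{(a+b)(h-\frac12)} .
\]
The right side is summable and independent of $L$, which proves the moment bound. By the same lemma and dominated convergence for the double series, $L^{-1}\E_0\bS_L(\xi,\eta)$ converges in $L^2$ to a constant. Taking expectations identifies that constant. Finally, $\|\E_0S_L(\xi)\|_2\lesssim1+\int_1^Lt^{h-1}dt=o(\sqrt L)$.
\end{proof}

Write $\X^{W,\epsilon}=(X^{i,\epsilon},\XX^{i,j,\epsilon})_{i,j\le n}$ and $X^{Z,\epsilon}=(X^{k,\epsilon})_{k>n}$. We give $\Omega$ the topology of locally uniform convergence.

\begin{corollary}\label{cor:tight}
Let $p=\min_{k\le n}p_k$. For all $k\le N$ and $i,j\le n$,
\begin{equation}\label{moments}
\|X^{k,\epsilon}_{s,t}\|_{p_k}\lesssim|t-s|^{h_k\vee\frac12},\qquad
\|\XX^{i,j,\epsilon}_{s,t}\|_{p/2}\lesssim|t-s| .
\end{equation}
The family $(\X^{W,\epsilon},X^{Z,\epsilon},W^\epsilon)$ is tight in $\FC^\gamma\times\cC^\tau\times\Omega$.
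\end{corollary}

\begin{proof}
By Lemma~\ref{lem:decay}, $\xi^k\in\cM(p_k,h_k)$. In particular $\xi^1,\dots,\xi^n\in\cM(p,\max_{k\le n}h_k)$, and $p>6$ because $\gamma_W>\frac13$. So \eqref{moments} follows from \eqref{scaling} and Proposition~\ref{prop:mix}. Theorem~\ref{thm:kolm} gives tightness of $\X^{W,\epsilon}$. The usual Kolmogorov criterion gives tightness of each $X^{k,\epsilon}$, $k>n$, since $\tau<h_k-1/p_k$. The law of $W^\epsilon$ does not depend on $\epsilon$.
\end{proof}

\subsection{Young integral case: the Hermite block}\label{sec:young}

\begin{lemma}\label{lem:hermite}
For $k>n$ and $t\in[0,T]$, we have $\big\|X^{k,\epsilon}_t-c_{k,m_k}\kappa^{m_k}Z^{m_k}_t(W^\epsilon)\big\|_2\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Write $m=m_k$, so that $\alpha_k(\epsilon)=\epsilon^{m(H-1)}$ and $H>\frac12$. By \eqref{cov} and Lemma~\ref{lem:kernel}, the contribution of $G_k-c_{k,m}H_m$ to $X^{k,\epsilon}_t$ has second moment at most a constant times
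\[
\epsilon^{2m(H-1)}\int_0^t\!\!\int_0^t\big|\rho\big(\tfrac{s-r}\epsilon\big)\big|^{m+1}dr\,ds
\lesssim\int_0^t\!\!\int_0^t|s-r|^{2h_k-2}\,\big|\rho\big(\tfrac{s-r}\epsilon\big)\big|\,dr\,ds .
\]
As $2h_k-2>-1$, this tends to $0$ by dominated convergence.

For the leading term put $g_\epsilon(r)=\epsilon^{H-3/2}g(r/\epsilon)$. Then $\epsilon^{H-1}y_{s/\epsilon}=\int g_\epsilon(s-u)\,dW^\epsilon_u$, and therefore
\[
\alpha_k(\epsilon)\int_0^tH_m(y_{s/\epsilon})\,ds=I_m(\phi^{m,\epsilon}_t)(W^\epsilon),
\qquad
\phi^{m,\epsilon}_t(u)=\int_0^t\prod_{j=1}^mg_\epsilon(s-u_j)\,ds .
\]
By Lemma~\ref{lem:kernel}, $|g_\epsilon(r)|\lesssim r_+^{H-3/2}$ and $g_\epsilon(r)\to\kappa\,r_+^{H-3/2}$. Hence $|\phi^{m,\epsilon}_t|\lesssim\phi^m_t$, and $\phi^{m,\epsilon}_t\to\kappa^m\phi^m_t$ wherever $\phi^m_t$ is finite. Since $\phi^m_t\in L^2(\R^m)$, the convergence also holds in $L^2(\R^m)$, and the boundedness of $I_m$ finishes the proof.
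\end{proof}

\subsection{It\^o integral case: the Wiener block}

\begin{proposition}\label{prop:wiener}
Let $(\X^W,\bar W)$, with $\X^W=(X^W,\XX^W)$, be the limit in law of $(\X^{W,\epsilon},W^\epsilon)$ along a sequence $\epsilon\to0$. Then $X^W$ is a Wiener process with covariance $2A$, and $\XX^W$ is given by \eqref{lift}. If $H>\frac12$, then $X^W$ is independent of $(\bar W_t)_{t\le T}$.
\end{proposition}

\begin{proof}
\textbf{A. Conditional means.} Fix $0\le s<t\le T$ and $i,j\le n$. As $L\to\infty$,
\[
L^{-1}\,\E\,\bS_L(\xi^i,\xi^j)=\int_0^L\Big(1-\frac rL\Big)\E[G_i(y_0)G_j(y_r)]\,dr\to A^{i,j}.
\]
So \eqref{scaling} and Proposition~\ref{prop:mix}(2) give, in $L^1$,
\begin{equation}\label{cond1}
\E_{s/\epsilon}X^{i,\epsilon}_{s,t}\to0,\qquad\E_{s/\epsilon}\XX^{i,j,\epsilon}_{s,t}\to(t-s)A^{i,j}.
\end{equation}
If $H>\frac12$, we also have, in $L^1$,
\begin{equation}\label{cond2}
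\E_{s/\epsilon}\big[X^{i,\epsilon}_{s,t}\,W^\epsilon_{s,t}\big]\to0 .
\end{equation}
To see this, let $\xi^0_r=W_r-W_{r-1}$, which belongs to every $\cM(p,h)$. Since $H^*(1)=H>\frac12$, we have $m_i\ge2$. Thus $S_L(\xi^i)$ is orthogonal to the first Wiener chaos, and in particular to $S_L(\xi^0)$. By \eqref{ibp} and Proposition~\ref{prop:mix}(2), $L^{-1}\E_0[S_L(\xi^i)S_L(\xi^0)]\to0$. We may replace $S_L(\xi^0)$ by $W_L$ here, because $\|S_L(\xi^i)\|_2\lesssim\sqrt L$ and
\[
S_L(\xi^0)-W_L=\int_{L-1}^L(W_r-W_L)\,dr-\int_{-1}^0W_r\,dr
\]
is bounded in $L^2$. Shifting and rescaling gives \eqref{cond2}.

\textbf{B. The path.} Let $\cG_s$ be generated by $\X^W$ on $[0,s]$ and $\bar W$ on $(-\infty,s]$. Take a bounded continuous function of finitely many of these coordinates. Evaluated at $(\X^{W,\epsilon},W^\epsilon)$ it is $\F_{s/\epsilon}$-measurable, so we can test \eqref{cond1} against it. The variables being conditioned are bounded in $L^2$ by \eqref{moments}, so the expectations pass to the limit. We obtain
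\begin{equation}\label{cond3}
\E[X^W_{s,t}\,|\,\cG_s]=0,\qquad\E[\XX^W_{s,t}\,|\,\cG_s]=(t-s)A .
\end{equation}
The bounds \eqref{moments} and the identity $X^i_{s,t}X^j_{s,t}=\XX^{i,j}_{s,t}+\XX^{j,i}_{s,t}$ also pass to the limit. Hence $X^W$ is a continuous square integrable $(\cG_t)$-martingale with bracket $2tA$. By L\'evy's characterisation it is a $(\cG_t)$-Wiener process.

If $H>\frac12$, apply the same reasoning to \eqref{cond2} and to the first two conditional moments of $W^\epsilon_{s,t}$. It shows that $(X^W_t,\bar W_t)_{t\in[0,T]}$ is a $(\cG_t)$-Wiener process with block diagonal covariance $\operatorname{diag}(2A,1)$. Consequently $X^W$, $\bar W|_{[0,T]}$ and $\cG_0$ are independent, and $\cG_0$ is generated by $\bar W|_{(-\infty,0]}$.

\textbf{C. The lift.} For a partition $\cP$ of $[0,t]$, Chen's relation \eqref{chen} gives
\[
\XX^W_{0,t}-tA-\sum_{[u,v]\in\cP}X^W_u\otimes X^W_{u,v}=\sum_{[u,v]\in\cP}\big(\XX^W_{u,v}-(v-u)A\big).
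\]
By \eqref{cond3} the terms on the right are orthogonal in $L^2$, and by \eqref{moments} each has norm $O(v-u)$. Their sum therefore has norm $O(|\cP|^{1/2})$. The Riemann sums on the left converge to the It\^o integral as $|\cP|\to0$. This proves \eqref{lift} for $s=0$, and Chen's relation extends it to all $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

By Corollary~\ref{cor:tight}, every sequence $\epsilon\to0$ has a subsequence along which $(\X^{W,\epsilon},X^{Z,\epsilon},W^\epsilon)$ converges in law, to $(\X^W,X^Z,\bar W)$ say. Fix $k>n$ and $t\in[0,T]$, and let $\Phi=c_{k,m_k}\kappa^{m_k}Z^{m_k}_t\in L^2(\Omega)$. For bounded continuous $\psi:\Omega\to\R$, the portmanteau theorem and Lemma~\ref{lem:hermite} give
\[
\|X^k_t-\psi(\bar W)\|_2\le\liminf\|X^{k,\epsilon}_t-\psi(W^\epsilon)\|_2=\|\Phi-\psi\|_2 .
\]
Letting $\psi\to\Phi$ in $L^2(\Omega)$ yields $X^k_t=\Phi(\bar W)$, which is \eqref{XZ}. In particular $X^Z$ is a function of $(\bar W_t)_{t\le T}$. This block is present only if $H>\frac12$, so Proposition~\ref{prop:wiener} determines the joint law of $(\X^W,X^Z)$. The whole family $(\X^{W,\epsilon},X^{Z,\epsilon})$ thus converges in law in $\FC^\gamma\times\cC^\tau$.

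Every remaining iterated integral involves a component in $\cC^\tau$. As $\gamma+\tau>1$, Young's inequality \eqref{young} shows that adjoining these integrals is a continuous map from $\FC^\gamma\times\cC^\tau$ to $\FC^\gamma([0,T];\R^N)$. It sends $(\X^{W,\epsilon},X^{Z,\epsilon})$ to $\X^\epsilon$ and $(\X^W,X^Z)$ to $\X$. The continuous mapping theorem completes the proof.\qed

\subsection{Proof of the conditional decay estimate}\label{sec:decay}

For $\lambda\in[0,1]$ let $P_\lambda G(x)=\int G(\lambda x+\sqrt{1-\lambda^2}\,z)\,\mu(dz)$. This operator is a contraction on $L^p(\mu)$ and satisfies $P_\lambda H_q=\lambda^qH_q$. Nelson's inequality \cite{Nelson}, \cite[\S1.4]{Nualart} states that $\|P_\nu F\|_p\le\|F\|_2$ for $p\ge2$ and $\nu=(p-1)^{-1/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
By Lemma~\ref{lem:kernel}, $G(y)$ is stationary and adapted, and the Gaussian variable $\bar y=\int_{-\infty}^0g(\ell-u)\,dW_u$ has variance
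\[
0<\lambda^2=\int_\ell^\infty g(r)^2\,dr\lesssim\ell^{2H-2}.
\]
It is $\F_0$-measurable, while $y_\ell-\bar y$ is independent of $\F_0$ with law $N(0,1-\lambda^2)$. Hence $\E_0G(y_\ell)=(P_\lambda G)(\bar y/\lambda)$, whose $L^p$ norm is $\|P_\lambda G\|_p$. If $\lambda\le\nu$, then, as $G$ has rank $m$,
\[
\|P_\lambda G\|_p=\|P_\nu P_{\lambda/\nu}G\|_p\le\|P_{\lambda/\nu}G\|_2\le(\lambda/\nu)^m\|G\|_2 .
\]
If $\lambda>\nu$, then $\|P_\lambda G\|_p\le\|G\|_p\le(\lambda/\nu)^m\|G\|_p$. In both cases $\|\E_0G(y_\ell)\|_p\lesssim\ell^{m(H-1)}=\ell^{H^*(m)-1}$.
\end{proof}

\section{The homogenisation theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Fubini's theorem, $\dot X^\epsilon\in L^2([0,T])$ almost surely. So \eqref{ode} has a unique absolutely continuous solution, and for fixed $\epsilon$ and $\omega$ we have $\int_s^t|\dot X^\epsilon_r|\,dr=O(|t-s|^{1/2})$. Taylor's formula gives
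\[
x^\epsilon_{s,t}=\sum_kf_k(x^\epsilon_s)X^{k,\epsilon}_{s,t}+\sum_{i,j}(Df_jf_i)(x^\epsilon_s)\,\XX^{i,j,\epsilon}_{s,t}+O(|t-s|^{3/2}).
\]
Thus $x^\epsilon=\Psi(\X^\epsilon)$, where $\Psi:\FC^\gamma\to\cC^\gamma$ is the continuous solution map of Theorem~\ref{thm:lyons}. By Theorem~\ref{thmB}, $x^\epsilon$ converges in law in $\cC^\gamma$ to $\Psi(\X)$. By Lemma~\ref{lem:classical} below, $\Psi(\X)$ is the unique solution of \eqref{limit}.
\end{proof}

\section{Appendix}

We state the standard results on rough paths used above, and then check that the limiting rough equation is the classical equation \eqref{limit}.

\subsection{Facts from rough path theory}\label{sec:rough}

Let $|\cdot|_\alpha$ be the $\alpha$-H\"older seminorm on $[0,T]$. If $U\in\cC^\alpha$, $V\in\cC^\beta$ and $\alpha+\beta>1$, the Riemann sums for $\int U\,dV$ converge, and Young's inequality \cite{Young} holds:
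\begin{equation}\label{young}
\Big|\int_s^tU_{s,r}\,dV_r\Big|\le C_{\alpha,\beta}\,|U|_\alpha|V|_\beta\,|t-s|^{\alpha+\beta}.
\end{equation}
For $\gamma\in(\frac13,\frac12)$, the space $\FC^\gamma$ consists of the pairs $\X=(X,\XX)$ with $X_0=0$ which satisfy Chen's relation
\begin{equation}\label{chen}
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t},\qquad s\le u\le t,
\end{equation}
and for which $|X|_\gamma$ and $|\XX|_{2\gamma}=\sup_{s<t}|\XX_{s,t}|/|t-s|^{2\gamma}$ are finite. Its metric is $|X-\tilde X|_\gamma+|\XX-\tilde\XX|_{2\gamma}$.

\begin{theorem}[{\cite[Theorem 3.1]{FH}}]\label{thm:kolm}
Let $(X,\XX)$ be a continuous random pair satisfying \eqref{chen}, with
\[
\|X_{s,t}\|_q\le C|t-s|^\beta,\qquad\|\XX_{s,t}\|_{q/2}\le C|t-s|^{2\beta},
\]
where $q\ge2$, $\beta\le\frac12$ and $\frac13<\gamma<\beta-\frac1q$. Then $|X|_\gamma\in L^q$ and $|\XX|_{2\gamma}\in L^{q/2}$, with bounds depending only on $C,q,\beta,\gamma,T$.
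\end{theorem}

By the Arzel\`a--Ascoli theorem and interpolation, bounded subsets of $\FC^{\gamma'}$ are relatively compact in $\FC^\gamma$ when $\gamma'>\gamma$. A family satisfying these moment bounds uniformly is therefore tight in $\FC^\gamma$. Its laws are carried by a $\sigma$-compact set, so the non-separability of H\"older spaces causes no difficulty.

\begin{theorem}[{Lyons' continuity theorem, \cite[Chapter 8]{FH}}]\label{thm:lyons}
Let $f_k\in\cC_b^3$, $x_0\in\R^d$ and $\X\in\FC^\gamma$. There is exactly one path $x=\Psi(\X)\in\cC^\gamma$ such that
\begin{gather}
x_{s,t}=\sum_kf_k(x_s)X^k_{s,t}+O(|t-s|^{2\gamma}),\label{rde1}\\
x_t=x_0+\lim_{|\cP|\to0}\sum_{[u,v]\in\cP}\Big(\sum_kf_k(x_u)X^k_{u,v}+\sum_{i,j}(Df_jf_i)(x_u)\,\XX^{i,j}_{u,v}\Big),\label{rde2}
\end{gather}
where $\cP$ runs over partitions of $[0,t]$. The limit exists for every path satisfying \eqref{rde1}. The map $\Psi:\FC^\gamma\to\cC^\gamma$ is continuous.
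\end{theorem}

\subsection{The effective equation in classical form}

Let $\X$ be the limit in Theorem~\ref{thmB}. Since the two blocks are independent, $X^W$ is a Wiener process for the completed filtration of $X$. A \emph{solution} of \eqref{limit} is an adapted process, H\"older continuous of every order below $\frac12$, which satisfies the It\^o form of that equation:
\begin{equation}\label{itoform}
x_t=x_0+\sum_{k=1}^N\int_0^tf_k(x_s)\,dX^k_s+\sum_{i,j\le n}A^{i,j}\int_0^t(Df_jf_i)(x_s)\,ds .
\end{equation}
The integrals are It\^o integrals for $k\le n$ and Young integrals for $k>n$. The last term is the Stratonovich correction for the covariance $2A$.

\begin{lemma}\label{lem:classical}
The process $\Psi(\X)$ is the unique solution of \eqref{limit}.
\end{lemma}

\begin{proof}
For any adapted $x$ with paths in $\cC^\gamma$, the approximations in \eqref{rde2} converge in probability to the right side of \eqref{itoform}. Indeed, the first order terms give the It\^o and Young integrals. The second order terms with $i\vee j>n$ are $O(|v-u|^{\gamma+\tau})$, so their sum vanishes in the limit. For $i,j\le n$ we may replace $\XX^{i,j}_{u,v}$ by $(v-u)A^{i,j}$, since the resulting errors are orthogonal with $L^2$ norms $O(v-u)$. Hence \eqref{rde2} and \eqref{itoform} are equivalent for adapted processes satisfying \eqref{rde1}.

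The process $\Psi(\X)$ is adapted, because its value at time $t$ is a continuous function of $\X|_{[0,t]}$. By \eqref{rde1} it is H\"older continuous of every order below $\frac12$. So it is a solution.

For uniqueness it remains to show that any solution $x$ satisfies \eqref{rde1}. The drift contributes $O(|t-s|)$ to the remainder, and the Young integrals contribute $O(|t-s|^{\gamma+\tau})$. For the It\^o integrals, fix $k\le n$ and $\beta\in(\gamma,\frac12)$. Let $U$ be a coordinate of $f_k(x)-f_k(x_0)$, stopped when the $\beta$-H\"older seminorm of $x$ on $[0,t]$ reaches $R$. The Burkholder--Davis--Gundy inequality gives
\[
\Big\|\int_s^tU_{s,r}\,dX^k_r\Big\|_q\lesssim|t-s|^{2\beta}\qquad\text{for every }q\in[2,\infty).
\]
Apply Theorem~\ref{thm:kolm} to $(U,X^k)$, defining its other three iterated integrals by integration by parts. It follows that $\int_s^tU_{s,r}\,dX^k_r=O(|t-s|^{2\gamma})$ almost surely. Letting $R\to\infty$ gives \eqref{rde1}, and so $x=\Psi(\X)$.
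\end{proof}

\medskip
\noindent\textbf{Open Problem.} Of the range $H^*(m)\in[0,\frac12]$ left open in \cite{GL}, only the endpoint $H^*(m)=\frac12$ is not covered here. At that point all dyadic pieces with $2^a\le L$ contribute equally. The triangle inequality then bounds $\|S_L\|_p$ by a multiple of $\sqrt L\log L$, whereas the correct scale is $\sqrt{L\log L}$. Can orthogonality between the pieces recover this factor, for $S_L$ and $\bS_L$ together?

\end{document}
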